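\documentclass{amsproc}
\usepackage{amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\GC}{\Gamma_{\BC}}
\newcommand{\dx}{d^{\times}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\osc}{\mathrm{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Weber--Schafheitlin Integral over Complex Numbers]{On the Weber--Schafheitlin Integral over Complex Numbers and the Convolution of Hypergeometric Functions of Arbitrary Rank}
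\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find necessary and sufficient conditions for the Mellin convolution of two hypergeometric functions of the complex field, of arbitrary ranks, to converge almost everywhere, and we evaluate it. There are two applications. First, Qi's formula for the Hankel--Mellin transform of Bessel functions over $\BC$ is extended to its exact strip of convergence, and then to $\GL_n(\BC)\times\GL_m(\BC)$. Second, his conjecture on the double Fourier--Mellin transform is proven, on a larger domain which is optimal for generic parameters.
\end{abstract}

\subjclass[2020]{33C10, 33C20, 33C60, 42B10, 44A35}
\keywords{Bessel functions, Hankel transform, hypergeometric functions, Mellin convolution}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The discontinuous integral of Weber and Schafheitlin \cite[\S 13.4]{Watson} reads:
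\begin{equation}\label{WS}
\begin{split}
\int_0^\infty J_\nu(ux)J_\mu(x)x^{\rho-1}dx={}&\frac{2^{\rho-1}u^\nu\,\Gamma((\rho+\nu+\mu)/2)}{\Gamma(1+\nu)\Gamma(1-(\rho+\nu-\mu)/2)}\\
&\cdot{}_2F_1\Big(\frac{\rho+\nu+\mu}2,\frac{\rho+\nu-\mu}2;1+\nu;u^2\Big),
\end{split}
\end{equation}
for $0<u<1$ and $-\Re(\nu+\mu)<\Re(\rho)<2$. It is an instance of Meijer's convolution theorem for $G$-functions \cite[\S 5.6]{Luke}. In number theory, integrals of this type yield the weights in spectral formulae for moments of $L$-functions. At a complex place one needs their analogues over $\BC$, as in the work of Bruggeman and Motohashi \cite{BM}.

Throughout, we write
\[
\psi(z)=e^{4\pi i\Re(z)},\qquad \dx z=i\,dz\wedge d\bar z/|z|^2,
\]
and $\iint$ is taken over $\BC^\times$.

\subsection{Hankel--Mellin transform over $\BC$}
Let $\bB_{\nu,p}$ and ${}^{\rho}\bH^{\mu,d}_{\nu,p}$ be the Bessel and hypergeometric functions over $\BC$ (see \S\ref{sec: rank 2}). The main theorem of Qi \cite[Theorem 2.1]{Qi} is the identity
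\begin{equation}\label{HM}
\iint\bB_{\nu,p}(uz)\bB_{\mu,d}(z)|z|^{2\rho}\dx z=\frac2{(2\pi)^{2\rho+2}}\,{}^{\rho}\bH^{\mu,d}_{\nu,p}(u^2),
\end{equation}
for $|\Re(\nu)|+|\Re(\mu)|<\Re(\rho)<1$, where the upper bound may be raised to $3/2$ if $|u|\neq1$. His proof, like those in \cite{Qi-II,Qi-BE}, compares the asymptotics and the differential equations of the two sides.

\subsection{Double Fourier--Mellin transform over $\BC$}
Qi also conjectured \cite[Conjecture 2.5]{Qi} that
\begin{equation}\label{DF}
\begin{split}
\iint\!\!\iint\bB_{\nu,p}(\sqrt{vz})\,\psi(-uz-wv)&|z|^{2\beta}\dx z\,|v|^{2\gamma}\dx v\\
&=\frac{2}{(2\pi)^{2\beta+2\gamma}|u|^{2\beta}|w|^{2\gamma}}\,{}^{\beta+\gamma}\bH^{\beta-\gamma,0}_{\nu,p}\Big(\frac1{uw}\Big)
\end{split}
\end{equation}
holds if $\Re(1/uw)<1$ and
\begin{equation}\label{conj}
|\Re(\nu)|<\Re(2\beta)<\tfrac32,\quad |\Re(\nu)|<\Re(2\gamma)<\min\{1+\Re(2\beta),3-\Re(2\beta)\}.
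\end{equation}
He proved the case when $\beta=1/2$ and $p$ is even. With a different order of integration, he also proved the case $\Re(\beta+\gamma)<1/2$, $|\Re(\beta-\gamma)|<1/4$. See \cite[Theorems 2.4, 2.6]{Qi}.

\subsection{Hypergeometric functions of the complex field}
All the functions above belong to the family ${}_pG_q^{\BC}$ studied by Neretin \cite{Neretin}, after Gelfand--Graev--Retakh \cite{GGR} and Ismagilov \cite{Ismagilov}. So do the Bessel kernels for $\GL_n(\BC)$ in \cite{Qi-Bessel}. Neretin proved the analogue of Meijer's theorem when both factors lie in $L^2(\BC^\times,\dx z)$ \cite[Theorem 1.7]{Neretin}. This gives the shape of the formula in every rank. However, it concerns only absolutely convergent integrals, and it covers no Fourier transform, since $|z|^{2\beta}\psi(z)$ is never square integrable.

\subsection{Purpose of the paper}
Our aim is to settle the convergence problem for this convolution in every rank, and to prove the formula on the resulting domain (Theorem \ref{thm: main}). This has three consequences.
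\begin{itemize}
\item[(1)] The exact strip for \eqref{HM}, the unit circle included except for $u=\pm1$, is
\[
\max_\pm\big\{|\Re(\nu\pm\mu)|-|p\pm d|\big\}<\Re(\rho)<7/4 .
\]
With a smooth truncation, the upper bound disappears (Theorem \ref{thm: HM}).
\item[(2)] Qi's conjecture is true. The hypothesis $\Re(1/uw)<1$ may be relaxed to $uw\neq1$, and the range \eqref{conj} may be enlarged (Theorem \ref{thm: DF}).
\item[(3)] There is a Weber--Schafheitlin formula for $\GL_n(\BC)\times\GL_m(\BC)$, whose strip of convergence begins at the rightmost pole of the Rankin--Selberg $L$-factor (Theorem \ref{thm: nm}).
\end{itemize}

The proof splits the gamma function of $\BC$ into a meromorphic part of rapid decay and an entire part. The former accounts for the algebraic terms of a hypergeometric function. The latter gives an oscillatory integral over a torus, which makes sense for all values of the parameters. This integral is modelled on the hypergeometric sums of Katz \cite[Chapter 8]{Katz} and on the formal integrals for Bessel functions in \cite{Qi-Bessel}, where partitions of unity and stationary phase are used as well.

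\section{Main Results: Complex Integral Formulae}

\subsection{Modes of convergence}
A \emph{cutoff} is a radial function $\varphi\in C_c^\infty(\BC)$ equal to $1$ near $0$.

\begin{defn}
Let $\varepsilon\to0$ and $R\to\infty$ independently. The integral $\iint f(z)\dx z$ is
\begin{itemize}
\item \emph{summable} if $\iint(\varphi(z/R)-\varphi(z/\varepsilon))f(z)\dx z$ has a limit, the same for all cutoffs $\varphi$;
\item \emph{convergent} if the integral over $\varepsilon<|z|<R$ has a limit;
\item \emph{strongly convergent} if the integral over $R\Omega\smallsetminus\varepsilon\Omega$ has a limit, the same for all bounded open neighborhoods $\Omega$ of $0$ with piecewise smooth boundary.
\end{itemize}
\end{defn}

Thus a convergent integral is an improper integral in the polar coordinates, the angle being integrated first. Each property implies the one above it, with the same value, since a cutoff is an average of characteristic functions of discs.

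\subsection{Bessel integrals of rank two}\label{sec: rank 2}
We use the normalization of \cite{Qi}. For $\nu,\mu,\rho\in\BC$ and $p,d\in\BZ$, let
\begin{gather*}
J_{\nu,p}(z)=J_{\nu+p}(z)J_{\nu-p}(\bar z),\qquad
\bB_{\nu,p}(z)=\frac{J_{-\nu,-p}(4\pi z)-J_{\nu,p}(4\pi z)}{\sin(\pi\nu)},\\
{}^{\rho}F_\nu^\mu(z)=\frac{\Gamma(\frac{\rho+\nu+\mu}2)\Gamma(\frac{\rho+\nu-\mu}2)}{\Gamma(1+\nu)}\,z^{\nu/2}\,{}_2F_1\Big(\frac{\rho+\nu+\mu}2,\frac{\rho+\nu-\mu}2;1+\nu;z\Big),\\
{}^{\rho}F_{\nu,p}^{\mu,d}(z)=\big(\cos(\pi(\rho+\nu))-(-1)^{p+d}\cos(\pi\mu)\big)\,{}^{\rho}F_{\nu+p}^{\mu+d}(z)\,{}^{\rho}F_{\nu-p}^{\mu-d}(\bar z),\\
{}^{\rho}\bH_{\nu,p}^{\mu,d}(z)=\big({}^{\rho}F_{\nu,p}^{\mu,d}(z)-{}^{\rho}F_{-\nu,-p}^{\mu,d}(z)\big)/\sin(\pi\nu).
\end{gather*}
Limits are taken at removable singularities in the parameters and for $z\in[1,\infty)$. We call $(\nu,p)$ \emph{reduced} unless $\nu\in\BZ$ and $|\nu|>|p|$. Every Bessel function has reduced parameters, as $\bB_{\nu,p}=\bB_{p,\nu}$ for $\nu\in\BZ$ (see \S\ref{sec: special}).

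\begin{thm}\label{thm: HM}
Let $u\in\BC^\times$ and $\sigma_0=\max_\pm\{|\Re(\nu\pm\mu)|-|p\pm d|\}$.

{\rm(1)} If $u\neq\pm1$ and $\Re(\rho)>\sigma_0$, then the integral in \eqref{HM} is summable and \eqref{HM} holds. It is convergent if moreover $\Re(\rho)<7/4$.

{\rm(2)} If $u=\pm1$, then it is convergent and \eqref{HM} holds for $\sigma_0<\Re(\rho)<1$.

{\rm(3)} It is not convergent if $\Re(\rho)\geqslant7/4$, or if $u=\pm1$ and $\Re(\rho)\geqslant1$. If $(\nu,p)$, $(\mu,d)$ are reduced and $\Re(\rho)\leqslant\sigma_0$, then for almost every $u$ it is not convergent.
\end{thm}

In \eqref{DF}, the $z$-integral is taken first and the $v$-integral second.

\begin{thm}\label{thm: DF}
Let $u,w\in\BC^\times$ with $uw\neq1$. Set $\sigma_1=|\Re(\nu)|-|p|$.

{\rm(1)} If $\Re(2\beta),\Re(2\gamma)>\sigma_1$, then both integrals are summable and \eqref{DF} holds.

{\rm(2)} Both integrals are convergent if
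\begin{gather}
\sigma_1<\Re(2\beta)<2,\label{beta}\\
\sigma_1<\Re(2\gamma)<\min\big\{\tfrac32+\Re(2\beta),\tfrac72-\Re(2\beta)\big\}.\label{gamma}
\end{gather}
In the conjectured range \eqref{conj}, both are strongly convergent.

{\rm(3)} Let $(\nu,p)$ be reduced and $2\beta\pm\nu+p\notin2\BZ$. If \eqref{beta} fails, then for almost every $v$ the inner integral is not convergent. If \eqref{beta} holds and \eqref{gamma} fails, then for almost every $w$ the outer integral is not convergent.
\end{thm}

\subsection{Hypergeometric functions of arbitrary rank}
Let $\BN=\{0,1,2,\dots\}$ and
\[
\Lambda=\{s=(s',s'')\in\BC^2:s'-s''\in\BZ\}.
\]
For $s\in\Lambda$, put
\[
z^s=z^{s'}\bar z^{s''},\qquad [s]=s'-s'',\qquad \tr s=s'+s'',\qquad \re s=\Re(\tr s),
\]
so that $z^s=|z|^{\tr s}(z/|z|)^{[s]}$. A number $\beta\in\BC$ is viewed as $(\beta,\beta)\in\Lambda$. Define
\[
\GC(s)=i^{[s]}(2\pi)^{1-\tr s}\,\Gamma(s')/\Gamma(1-s'').
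\]
Each component $[s]=k$ of $\Lambda$ is a complex line with coordinate $\tr s$. The poles of $\GC$ are the points of $-\BN^2$, and its zeros are those of $1+\BN^2$; all are simple.

A \emph{contour} $L$ is a union of upward paths, one in each component, which agrees with $\re s=0$ outside a compact subset of $\Lambda$. We write $ds=d(\tr s)/8\pi^2i$, and $\int_L$ includes the sum over the components. For $f\in C_c^\infty(\BC^\times)$, Mellin inversion then reads:
\[
\wt f(s)=\iint f(z)z^s\dx z,\qquad f(z)=\int_L\wt f(s)z^{-s}ds.
\]

\begin{defn}
Let $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_m)$ be lists in $\Lambda$, with $n+m\geqslant1$. Set
\[
\Gamma_{A,B}(s)=\prod_{i}\GC(a_i+s)\prod_{j}\GC(b_j-s),\qquad \kappa=n-m,\qquad S=\sum_i a_i+\sum_j b_j.
\]
Call $(A,B)$ \emph{admissible} if no $a_i+b_j$ lies in $-\BN^2$. In this case, choose $L$ with $-A-\BN^2$ on its left and $B+\BN^2$ on its right, and define the distribution $G_{A,B}$ by
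\begin{equation}\label{defG}
\iint G_{A,B}(z)f(z)\dx z=\int_L\Gamma_{A,B}(s)\wt f(-s)ds,\qquad f\in C_c^\infty(\BC^\times).
\end{equation}
\end{defn}

We shall see that $G_{A,B}$ is a smooth function, apart from the \emph{singular point} $(-1)^n$ when $n=m$. Up to normalization it is Neretin's ${}_mG_n^{\BC}$. It is locally integrable at the singular point if and only if $\re S<2n$; otherwise it is integrated there as a distribution. Clearly
\begin{equation}\label{sym}
G_{A,B}(1/z)=G_{B,A}(z),\qquad z^cG_{A,B}(z)=G_{A+c,B-c}(z).
\end{equation}

The \emph{exponents} of $G=G_{A,B}$ at the two ends of $\BC^\times$ form the sets
\begin{align*}
E_0(G)&=\{c\in A+\BN^2:\ -c\text{ is a pole of }\Gamma_{A,B}\},\\
E_\infty(G)&=\{c\in B+\BN^2:\ c\text{ is a pole of }\Gamma_{A,B}\}.
\end{align*}
For $\star\in\{0,\infty\}$, the set $T_\star(G)$ of \emph{types} $(q,\omega)$ has at most two elements:
\begin{align*}
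&\big(0,-\min\{\re c:c\in E_\star(G)\}\big),&&\text{if }E_\star(G)\neq\varnothing,\\
&\Big(\frac1{|\kappa|},\frac{\re S+1-n-m}{|\kappa|}\Big),&&\text{if }\star=\infty,\ \kappa>0,\text{ or }\star=0,\ \kappa<0.
\end{align*}
A type at $\infty$ stands for a part of $G$ with amplitude about $|z|^\omega$ and phase about $|z|^q$.

\subsection{The convolution theorem}
Let $G_1=G_{A_1,B_1}$ and $G_2=G_{A_2,B_2}$. Consider the following conditions, each imposed for both $\star=0$ and $\star=\infty$:
\begin{itemize}
\item[(I)] $\re{c_1+c_2}>0$ for all $c_i\in E_\star(G_i)$ with $[c_1+c_2]=0$;
\item[(II)] $\omega_1+\omega_2<\frac32\max\{q_1,q_2\}$ for all $(q_i,\omega_i)\in T_\star(G_i)$ with $(q_1,q_2)\neq(0,0)$;
\item[(III)] $\omega_1+\omega_2<\max\{q_1,q_2\}$ for all $(q_i,\omega_i)\in T_\star(G_i)$.
\end{itemize}
Note that (III) implies (I) and (II).

\begin{thm}\label{thm: main}
Let $(A_1,B_1)$, $(A_2,B_2)$, and $(A,B)=(A_1\sqcup B_2,B_1\sqcup A_2)$ be admissible. Let $u\in\BC^\times$ not be a singular point of $G_{A,B}$.

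{\rm(1)} Under {\rm(I)}, we have
\begin{equation}\label{main}
\iint G_1(uz)G_2(z)\dx z=G_{A,B}(u),
\end{equation}
the integral being summable. Its smooth truncations also tend to $G_{A,B}$ as distributions on the whole of $\BC^\times$.

{\rm(2)} The integral is convergent under {\rm(I)} and {\rm(II)}, and strongly convergent under {\rm(III)}.

{\rm(3)} If {\rm(I)} or {\rm(II)} fails, then for almost every $u$ the integral is not convergent. Here $(A,B)$ need not be admissible.
\end{thm}

\subsection{Hankel--Mellin transform for $\GL_n(\BC)\times\GL_m(\BC)$}
Up to the labelling of parameters, $J_A=G_{A,\varnothing}$ is the Bessel kernel in \cite{Qi-Bessel} of the principal series $\pi_A$ induced from $z^{a_1},\dots,z^{a_n}$. Call $A$ \emph{reduced} if no $a_i-a_k$ lies in $1+\BN^2$. Again, this may be arranged without changing $J_A$.

\begin{thm}\label{thm: nm}
Let $A$, $B$ have lengths $1\leqslant n\leqslant m$, normalized so that $\re{\sum a_i}=\re{\sum b_j}=0$. For $u\in\BC^\times$, with $u\neq(-1)^n$ if $n=m$, we have
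\begin{equation}\label{nm}
\iint J_A(uz)J_B(z)|z|^{2s}\dx z=G_{A,B+s}(u),
\end{equation}
the integral being convergent, for $s\in\BC$ in the strip
\begin{equation}\label{strip}
-\frac12\min_{i,j}\big\{\re{a_i+b_j}+|[a_i+b_j]|\big\}<\Re(s)<1+\frac1{4n}-\frac1{2m}.
\end{equation}
The first inequality alone gives summability and \eqref{nm}. If $A$, $B$ are reduced and \eqref{strip} fails, then for almost every $u$ the integral is not convergent.

If $n=m$ and $u=(-1)^n$, then convergence and \eqref{nm} hold with the upper bound in \eqref{strip} replaced by $1-1/n$, the right side being defined by continuity. This bound is necessary if $[\sum a_i+\sum b_j]=0$.
\end{thm}

The left end of \eqref{strip} is the real part of the rightmost pole of $L(s,\pi_A\times\pi_B)$.

\begin{rem}
The words ``almost every'' cannot be replaced by ``every''. Take $\nu=\mu=-1/4$, $p=1$, $d=0$ in \eqref{HM}, so that $\sigma_0=-1/2$. By the series for $J_\nu$, the mean of $\bB_{\nu,p}(uz)\bB_{\mu,d}(z)$ over $|z|=r$ is $C(3\bar u^2-1)r+O(r^2)$ as $r\to0$. Hence for $u^2=1/3$ the integral converges down to $\Re(\rho)>-1$. At a singular point, we claim no pointwise result beyond Theorem \ref{thm: nm}.
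\end{rem}

\section{Preliminaries}

\subsection{The Mellin transform}
Let $\nabla=z\,\partial/\partial z$ and $\overline\nabla=\bar z\,\partial/\partial\bar z$. Our asymptotic expansions always remain valid after applying any $\nabla^j\overline\nabla{}^k$. A function with expansion zero is called \emph{flat}. A \emph{strip} is a subset of $\Lambda$ on which $\re s$ is bounded. Let $\mathscr M$ be the space of meromorphic functions on $\Lambda$ which, in every strip, have finitely many poles and decay rapidly as $|s|=|s'|+|s''|\to\infty$.

\begin{lem}\label{lem: Mellin}
{\rm(1)} Let $\Theta\in\mathscr M$ and let $L$ avoid its poles. Then $F(z)=\int_L\Theta(s)z^{-s}ds$ is smooth, and
\begin{equation}\label{exp}
F(z)\sim\sum_s z^{-s}P_s(\log|z|),
\end{equation}
with nonzero polynomials $P_s$. Here $s$ runs over the poles on the left of $L$ if $z\to0$, and over those on the right if $z\to\infty$. Moreover, $F=0$ only if $\Theta=0$.

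{\rm(2)} Let $F$ be smooth, zero for large $|z|$, and have an expansion \eqref{exp} at $0$ with $\re s\to-\infty$. Then $\wt F$ continues from large $\re s$ to an element of $\mathscr M$ with poles only at the $s$ in \eqref{exp}. Inversion holds along any contour having these poles on its left. The same is true with the two ends and the two sides interchanged.
\end{lem}

\begin{proof}
The expansions in (1) follow by shifting the contour. If $F=0$, they show that $\Theta$ is entire, so $\Theta=0$ by Fourier uniqueness on $\re s=0$.

For (2), the Mellin transform of $\varphi(z)z^{-s_0}\log^j|z|$ lies in $\mathscr M$ and has its only pole at $s_0$. Subtracting finitely many such terms leaves a function which is $O(|z|^K)$ along with its $\nabla$- and $\overline\nabla$-derivatives. Its Mellin transform is holomorphic and of rapid decay in strips within $\re s>-K$.
\end{proof}

\subsection{Splitting of the gamma function}
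Fix a cutoff $\varphi_0$ which is $1$ for $|z|\leqslant1$ and $0$ for $|z|\geqslant2$. Put $\eta(z)=\varphi_0(z/2)-\varphi_0(z)$. For $M=1,2,4,\dots$, define
\[
\Gamma^\flat(s)=\iint\varphi_0(z)\psi(z)z^s\dx z,\qquad \Gamma_M(s)=\iint\eta(z/M)\psi(z)z^s\dx z .
\]
We have $\Gamma^\flat\in\mathscr M$ by Lemma \ref{lem: Mellin} (2). Partial integration yields, in any strip,
\begin{equation}\label{GM}
\Gamma_M(s)\ll_K M^{\re s-K}(1+|s|)^K .
\end{equation}
Therefore $\Gamma^\sharp=\sum_M\Gamma_M$ is entire and of polynomial growth in strips. We have
\begin{equation}\label{split}
\GC=\Gamma^\flat+\Gamma^\sharp .
\end{equation}
Indeed, for $0<\re s<1$ and $k=|[s]|$, the right side equals $4\pi i^k\int_0^\infty J_k(4\pi r)r^{\tr s-1}dr$. This is $\GC(s)$ by \cite[13.24 (1)]{Watson} and the reflection formula. In particular, the integral in \eqref{defG} converges. We also record
\begin{equation}\label{rec}
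\GC(s+(1,0))=\frac{is'}{2\pi}\GC(s),\qquad \GC(s+(0,1))=\frac{is''}{2\pi}\GC(s).
\end{equation}

\section{Analytic Lemmas}

\begin{defn}
Let $Y=\BR/2\pi D\BZ$, with $D$ a positive integer. A \emph{symbol of order} $\tau$ is a smooth function $V(r,\theta)$, for $r$ large and $\theta\in Y$, such that $(r\partial_r)^j\partial_\theta^kV\ll_{j,k,\epsilon} r^{\tau+\epsilon}$ for all $j,k$ and $\epsilon>0$. We write $\mathrm S^{<\tau}$ for an unspecified symbol of some order less than $\tau$.
\end{defn}

\subsection{A lemma on oscillatory integrals}

\begin{lem}\label{lem: osc}
Let $q>q_0\geqslant0$ with $qD\in\BZ$. Let $f(\theta)=C\cos(q\theta-\alpha)$ with $C>0$, let $g\in C^\infty(Y)$ be real, and put $\Phi=r^qf+r^{q_0}g$. Let $V$ be a symbol of order $\tau$. For $r_0$ large, consider the integral of $e^{i\Phi}V\,d\theta\,dr/r$ over $[r_0,\infty)\times Y$.

{\rm(1)} Its truncation by $\varphi(r/R)$ has a limit as $R\to\infty$, independent of $\varphi$. If $\tau<q$, then its truncation to $re^{i\theta}\in R\Omega$ has the same limit.

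{\rm(2)} Its truncation to $r\leqslant R$ equals a constant plus $\sum_je^{i\Phi_j(R)}U_j(R)+o(1)$. The sum is over the critical points $\theta_j$ of $f$, and
\[
\Phi_j(R)=R^qf(\theta_j)+R^{q_0}\big(g(\theta_j)+\mathrm S^{<0}\big),\qquad U_j(R)=R^{-3q/2}\big(C_jV(R,\theta_j)+\mathrm S^{<\tau}\big),
\]
where $C_j\neq0$ depends only on $q$ and $f(\theta_j)$.

The limits are uniform in families with uniform bounds and with $C$ bounded below.
\end{lem}

\begin{proof}
(1) We use the coordinates $(\log r,\theta)$. Since $q^2f^2+f'^2=q^2C^2$, we have $|\operatorname{grad}\Phi|\asymp r^q$. The vector field $X=V\operatorname{grad}\Phi/(i|\operatorname{grad}\Phi|^2)$ is a symbol of order $\tau-q$, and
\[
e^{i\Phi}V=\operatorname{div}(e^{i\Phi}X)-e^{i\Phi}\operatorname{div}X .
\]
By iteration, $e^{i\Phi}V=\operatorname{div}(e^{i\Phi}X^*)+O(1/r)$, with $X^*$ of order $\tau-q$. Now apply the divergence theorem. The boundary of $R\Omega$ has bounded length in our coordinates, so it contributes $O(R^{\tau-q+\epsilon})$. In the smooth case we get instead the integral of $e^{i\Phi}X^*\cdot\operatorname{grad}\varphi(r/R)$. This function is supported on $r\asymp R$, and its integral is $O(R^{-K})$ for all $K$ by the same partial integration.

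(2) For small $\delta$, the function $f+\delta g$ has one nondegenerate critical point near each $\theta_j$ and no others. This point is smooth in $\delta$, and the critical value is $f(\theta_j)+\delta g(\theta_j)+O(\delta^2)$. Apply stationary phase with parameters \cite[\S7.7]{Hormander}, and set $\delta=r^{q_0-q}$. Up to $O(1/r)$, the $\theta$-integral becomes
\[
\sum_je^{i\Phi_j(r)}r^{-q/2}\big(C_j'V(r,\theta_j)+\mathrm S^{<\tau}\big),
\]
where $C_j'\ne0$ depends only on $f''(\theta_j)=-q^2f(\theta_j)$. We have $r\Phi_j'(r)=r^q(qf(\theta_j)+\mathrm S^{<0})$ and $f(\theta_j)=\pm C$. Repeated partial integration in $r$ leaves an absolutely convergent integral, and the boundary terms at $R$ are as stated.
\end{proof}

\subsection{A non-cancellation lemma}
Call a symbol $U(R)$ \emph{persistent} if
\[
U(R)=R^\tau(\log R)^\ell\big(T(\log R)+o(1)\big),\qquad \tau,\ell\geqslant0,
\]
where $T(x)=\sum_hp_he^{iy_hx}$ is a nonzero finite sum with distinct real $y_h$.

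\begin{lem}\label{lem: noncancel}
Let $\Phi_j(R)$ and $U_j(R)$ be finitely many symbols, with $\Phi_j$ real. Suppose that $U_k$ is persistent, and that for each $j\neq k$ we have $\Phi_j-\Phi_k=R^{\delta_j}(D_j+\mathrm S^{<0})$ with $\delta_j>0$ and $D_j\neq0$. Then $\sum_je^{i\Phi_j(R)}U_j(R)$ does not tend to $0$.
\end{lem}

\begin{proof}
Suppose that it does. Choose $\phi\in C_c^\infty(0,\infty)$ such that $\phi_h=\int\phi(x)x^{\tau+iy_h}dx/x$ is nonzero for every $h$. Integrate the sum against $e^{-i\Phi_k(R)}\phi(R/X)dR/R$ and let $X\to\infty$. The terms with $j\neq k$ tend to $0$ by partial integration. Hence so does
\[
X^\tau(\log X)^\ell\Big(\sum_hp_h\phi_hX^{iy_h}+o(1)\Big).
\]
This is impossible, as the sum over $h$ has positive mean square in $\log X$.
\end{proof}

\section{The Hypergeometric Function $G_{A,B}(z)$}

Let $(A,B)$ be admissible. Write $G=G_{A,B}$ and $N=n+m$.

\subsection{Asymptotics}
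By \eqref{sym}, it suffices to describe $G$ at $\infty$. For $m=0$, the asymptotic formula below is due to Qi \cite{Qi-Bessel}.

\begin{prop}\label{prop: asymp}
Away from the singular point, $G$ is smooth in $z$ and holomorphic in the parameters.

{\rm(1)} For $|z|$ large, $G=G^{\alg}+G^{\osc}$, where
\begin{equation}\label{alg}
G^{\alg}(z)\sim\sum_{c\in E_\infty(G)}z^{-c}P_c(\log|z|),
\end{equation}
with nonzero polynomials $P_c$. If $\kappa\leqslant0$, then $G^{\osc}=0$. If $\kappa>0$, then
\begin{equation}\label{osc}
G^{\osc}(z)=\sum_{t^\kappa=(-1)^mz}\psi(\kappa t)W(t),\qquad W(t)=\frac{(-1)^{[\sum b_j]}}{\kappa}\frac{t^S}{|t|^{N-1}}\big(1+\mathrm S^{<0}\big),
\end{equation}
the sum being over the $\kappa$-th roots of $(-1)^mz$.

{\rm(2)} If $n=m$, then $G$ is locally integrable if and only if $\re S<2n$.
\end{prop}

\begin{proof}
Let $\Gamma^\sharp_{A,B}$ be the product defining $\Gamma_{A,B}$ with each $\GC$ replaced by $\Gamma^\sharp$. It is entire. By \eqref{split}, the difference $\Gamma_{A,B}-\Gamma_{A,B}^\sharp$ is a sum of products, each with a factor $\Gamma^\flat$. So it lies in $\mathscr M$, and it has the same poles as $\Gamma_{A,B}$. Accordingly $G=G^\flat+G^\sharp$, where $G^\flat$ is smooth and has the expansion \eqref{alg}, by Lemma \ref{lem: Mellin}. It remains to study $G^\sharp$.

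\emph{The torus integral.} Write $a_{n+j}=b_j$. Put $e_j=1$ for $j\leqslant n$ and $e_j=-1$ for $j>n$. Let
\[
X_z=\{x\in(\BC^\times)^N:\ x_1\cdots x_n=z\,x_{n+1}\cdots x_N\},
\]
with the invariant measure $dx=\dx x_2\cdots\dx x_N$. By \eqref{GM}, $G^\sharp$ is the sum, as a distribution, of
\begin{equation}\label{torus}
\int_{X_z}\psi(x_1+\dots+x_N)\prod_j\eta(x_j/M_j)x_j^{a_j}\,dx
\end{equation}
over all dyadic $M_1,\dots,M_N\geqslant1$, because \eqref{torus} has Mellin transform $\prod_j\Gamma_{M_j}(a_j+e_js)$. Let $M=\max M_j$.

Fix a small $\delta>0$. Let $\chi(x)$ be a smooth function of the ratios $e_jx_j/e_1x_1$, equal to $1$ if all of them are within $\delta/2$ of $1$, and zero unless all are within $\delta$ of $1$. We insert $1=(1-\chi)+\chi$ into \eqref{torus}.

\emph{The part with $1-\chi$.} The vector fields $D_{jk}=e_jx_j\partial/\partial x_j-e_kx_k\partial/\partial x_k$ are invariant and tangent to $X_z$. They multiply $\psi(\sum x_j)$ by $2\pi i\Delta_{jk}$, where $\Delta_{jk}=e_jx_j-e_kx_k$. On the support of the integrand, $\max|\Delta_{jk}|\gg_\delta M$. Hence the operator
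\[
\Big(2\pi i\sum|\Delta_{jk}|^2\Big)^{-1}\sum\overline{\Delta}_{jk}D_{jk}
\]
fixes $\psi(\sum x_j)$, and its coefficients are $O(1/M)$ along with all their invariant derivatives. As $1\leqslant|x_j|\leqslant4M$, the amplitude and all its invariant derivatives are $O(M^C)$ for a fixed $C$. The support has bounded volume. Partial integration thus gives the bound $O(M^{-K})$ for every $K$. The same holds after applying $\nabla$ or $\overline\nabla$ any number of times, since each costs a factor $O(M)$.

The integral vanishes unless $|z|+1/|z|\ll M^N$. So the sum of these parts is smooth on $\BC^\times$, and flat at $0$ and $\infty$.

\emph{The part with $\chi$, for $\kappa\neq0$.} On the support we may write $x_j=e_jt\xi_j$, for a unique $\kappa$-th root $t$ of $(-1)^mz$, with $\xi\in X_1$ near $(1,\dots,1)$. The dyadic sum is therefore locally finite, and hence smooth. It vanishes for $|t|<1/2$, so in particular for large $|z|$ if $\kappa<0$. For $|t|>4$ it equals $\sum_t\psi(\kappa t)W(t)$, with
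\[
W(t)=(-1)^{[\sum b_j]}\,t^S\int_{X_1}\psi\Big(t\sum_je_j(\xi_j-1)\Big)\chi(e_1\xi_1,\dots,e_N\xi_N)\prod_j\xi_j^{a_j}\,d\xi,
\]
the integral being over a small neighborhood of $(1,\dots,1)$.

Put $\xi_j=\exp(y_j)$, so that $\sum e_jy_j=0$. Then $\sum e_j(\xi_j-1)=\frac12\sum e_jy_j^2+O(|y|^3)$. In the coordinates $y_2,\dots,y_N$, the form $\sum e_jy_j^2$ has determinant $\pm\kappa\neq0$. Each complex Fresnel integral $\iint\psi(ty^2/2)\,i\,dy\wedge d\bar y$ equals $1/|t|$. By stationary phase, with $\arg t$ as a parameter, the integral above is $|\kappa|^{-1}|t|^{1-N}(1+\mathrm S^{<0})$. This gives \eqref{osc}; the flat part is put into $G^{\alg}$.

\emph{The part with $\chi$, for $\kappa=0$.} It is supported in $|z-(-1)^n|\ll\delta$. As $\delta$ is arbitrary, $G$ is smooth away from $(-1)^n$. All the estimates so far are locally uniform in the parameters, so the first assertion and (1) are proven.

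For (2), let $\zeta$ be the $n$-th root of $(-1)^nz$ near $1$. Write $x_j=t\zeta\xi_j$ for $j\leqslant n$ and $x_j=-t\xi_j$ for $j>n$, where the $\xi_j$ are near $1$ and $\xi_1\cdots\xi_n=\xi_{n+1}\cdots\xi_{2n}=1$. Now $t$ is a variable of integration, and $|t|\asymp M_j\asymp M$ for all $j$. Stationary phase in $\xi$ gains $M^{2-2n}$ and leaves the phase $\psi(n(\zeta-1)t)$. After partial integration in $t$, the dyadic piece is
\[
O\big(M^{\re S+2-2n}(1+M|\zeta-1|)^{-3}\big),
\]
and so its $L^1$-norm is $O(M^{\re S-2n})$. This proves sufficiency. Conversely, if $G$ is locally integrable, then $G^\sharp\in L^1(\dx z)$. By the Riemann--Lebesgue lemma, $\Gamma_{A,B}(iy)\to0$ as $y\to\infty$. But $|\Gamma_{A,B}(iy)|\asymp y^{\re S-2n}$ by the Stirling formula.
\end{proof}

\subsection{Series expansion}
The next formula is that of Ismagilov and Neretin \cite[Theorem 1.2]{Neretin}. We include a proof, as our definition of $G$ differs from theirs.

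\begin{lem}\label{lem: series}
Let $n\geqslant m$ and $a_i-a_k\notin\BZ^2$ for $i\neq k$. Put $h=i^{N}(2\pi)^\kappa$, and assume $hz\notin[1,\infty)$ if $n=m$. Then
\[
G(z)=\sum_{k=1}^nz^{a_k}\prod_{l\neq k}\GC(a_l-a_k)\prod_j\GC(a_k+b_j)\cdot F_{k,1}(hz)F_{k,2}(h\bar z),
\]
where $F_{k,1}(x)={}_mF_{n-1}\big((a_k'+b_j')_j;(1+a_k'-a_l')_{l\neq k};x\big)$, and $F_{k,2}$ is the same with double primes.
\end{lem}

\begin{proof}
By continuity we may assume $a_k+b_j\notin\BZ^2$, so that the left and right poles of $\Gamma_{A,B}$ remain apart under integral shifts. By \eqref{rec},
\[
\prod_j(b_j'-s'-1)\,\Gamma_{A,B}(s+(1,0))=(i/2\pi)^\kappa\prod_k(a_k'+s')\,\Gamma_{A,B}(s).
\]
In \eqref{defG}, $\nabla$ corresponds to multiplication by $-s'$, and $z$ to the shift by $(1,0)$. It follows that
\[
\prod_k(\nabla-a_k')G=hz\prod_j(\nabla+b_j')G,\qquad \prod_k(\overline\nabla-a_k'')G=h\bar z\prod_j(\overline\nabla+b_j'')G,
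\]
the second equation being obtained in the same way. The right side $G^*$ of the asserted formula also satisfies these hypergeometric equations.

Next, $\GC$ has the same principal parts as the Mellin transform of $\varphi_0\psi$. So, for $c\in\BN^2$, the point $-a_k-c$ contributes
\[
\frac{(2\pi i)^{c'+c''}}{c'!\,c''!}z^{a_k+c}\prod_{l\neq k}\GC(a_l-a_k-c)\prod_j\GC(a_k+b_j+c)
\]
to the expansion of $G$ at $0$. By \eqref{rec}, these are the terms of $G^*$. Since $\kappa\geqslant0$, there is no oscillatory part at $0$, and $G-G^*$ is flat there.

Along any ray from $0$ missing the singular point, the vector $Z=(\nabla^j\overline\nabla{}^k(G-G^*))_{0\leqslant j,k<n}$ satisfies a linear system $r\partial_rZ=Q(r)Z$, with $Q$ continuous up to $r=0$. Gronwall's inequality gives $|Z(r_0)|\leqslant(r_0/r)^C|Z(r)|$ for $r<r_0$. Letting $r\to0$, we get $Z=0$.
\end{proof}

\subsection{Special cases}\label{sec: special}

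\begin{lem}\label{lem: special}
We have $J_{(c)}(z)=z^c\psi(z)$. Moreover, for $a=(\frac{\nu+p}2,\frac{\nu-p}2)$ and $b=(\frac{\mu+d}2,\frac{\mu-d}2)$,
\[
J_{(a,-a)}(z)=2\pi^2\bB_{\nu,p}(\sqrt z),\qquad G_{(a,-a),(\frac\rho2+b,\frac\rho2-b)}(z)=(2\pi)^{2-2\rho}\;{}^{\rho}\bH^{\mu,d}_{\nu,p}(z).
\]
\end{lem}

\begin{proof}
We may take the parameters generic. Put $x_\pm=\rho/2+a\pm b$. The reflection formula gives
\begin{align*}
\GC(-2a)&=-\frac{2\pi^2(2\pi)^{2\nu}}{\sin(\pi\nu)\Gamma(1+\nu+p)\Gamma(1+\nu-p)},\\
\GC(x_+)\GC(x_-)&=-\frac{2\big(\cos(\pi(\rho+\nu))-(-1)^{p+d}\cos(\pi\mu)\big)}{(2\pi)^{2\rho+2\nu}}\prod_\pm\Gamma(x_\pm')\Gamma(x_\pm'').
\end{align*}
The three identities now follow from Lemma \ref{lem: series}, with $h=2\pi i$, $-4\pi^2$, and $1$.
\end{proof}

Note that $\Gamma_{A,\varnothing}$ is unchanged if the $a_i''$ lying in one class modulo $\BZ$ are permuted. In rank two this gives $\bB_{\nu,p}=\bB_{p,\nu}$ for $\nu\in\BZ$. In general, we obtain a reduced list by pairing, in each class, the $a_i'$ in increasing order with the $a_i''$ in decreasing order.

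If $A$ is reduced and $c\in a_i+\BN^2$, then no $a_k-c$ lies in $1+\BN^2$. Thus no factor of $\Gamma_{A,\varnothing}$ vanishes at $-c$, and
\begin{equation}\label{reduced}
E_0(J_A)=A+\BN^2\qquad\text{($A$ reduced)}.
\end{equation}

\section{Proof of Theorem \ref{thm: main}: The Convolution}

Let $\Gamma_i=\Gamma_{A_i,B_i}$ for $i=1,2$, so that $\Gamma_{A,B}(s)=\Gamma_1(s)\Gamma_2(-s)$. Put
\[
I_{\varepsilon,R}(u)=\iint\big(\varphi(z/R)-\varphi(z/\varepsilon)\big)G_1(uz)G_2(z)\dx z .
\]
This is a convolution with a compactly supported distribution. If both factors have a singular point in $z$, then these points meet only when $u$ is the singular point of $G_{A,B}$. So $I_{\varepsilon,R}$ is smooth at all other $u$.

\subsection{The identity of distributions}\label{sec: distr}
Assume (I). Let $L$ be a contour for $(A,B)$. Then $L$ serves for $G_1$ and $-L$ serves for $G_2$. For $f\in C_c^\infty(\BC^\times)$, put
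\[
F(z)=\iint G_1(uz)f(u)\dx u=\int_L\Gamma_1(s)\wt f(-s)z^{-s}ds .
\]
By Lemma \ref{lem: Mellin}, the expansion of $F$ at $0$ involves only $z^c$ with $c\in E_0(G_1)$, and that at $\infty$ only $z^{-c}$ with $c\in E_\infty(G_1)$.

Let $F_\varepsilon=\varphi(z/\varepsilon)F$ and $F^R=(1-\varphi(z/R))F$. The Mellin transform of the test function $F-F_\varepsilon-F^R$ is $\Gamma_1(s)\wt f(-s)-\wt F_\varepsilon(s)-\wt F^R(s)$. Indeed, both lie in $\mathscr M$ and have the same inverse transform along $L$, so Lemma \ref{lem: Mellin} applies. Hence, by \eqref{defG},
\begin{equation}\label{err}
\iint(G_{A,B}-I_{\varepsilon,R})f\,\dx u=\int_L\Gamma_2(-s)\wt F_\varepsilon(s)ds+\int_L\Gamma_2(-s)\wt F^R(s)ds.
\end{equation}

In the first integral on the right, move $L$ to $\re s=\sigma$ with $\sigma$ large. We have $\nabla^j\overline\nabla{}^kF_\varepsilon\ll|z|^{-C}$ uniformly in $\varepsilon$, with $C$ independent of $j,k$, and the support lies in $|z|\ll\varepsilon$. So $\wt F_\varepsilon(s)\ll\varepsilon^{\sigma-C}(1+|s|)^{-K}$ on the new contour, whose contribution tends to $0$.

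The poles crossed are finitely many $c_2\in E_0(G_2)$. On the component of $c_2$,
\[
\wt F_\varepsilon(s)=2\int_0^\infty\varphi(r/\varepsilon)\,r^{\tr s}\Big(\int_0^{2\pi}F(re^{i\theta})e^{i[c_2]\theta}d\theta\Big)\frac{dr}r .
\]
Only the exponents $c_1\in E_0(G_1)$ with $[c_1+c_2]=0$ survive the $\theta$-integration. By (I), the inner integral is $O(r^{\delta-\re{c_2}})$ for some $\delta>0$. Therefore this formula remains valid near $s=c_2$, and $\wt F_\varepsilon\to0$ uniformly there. So the residues tend to $0$ too.

The second integral in \eqref{err} is treated in the same way, by moving $L$ to the left and using (I) at $\infty$. We conclude that $I_{\varepsilon,R}\to G_{A,B}$ as distributions.

\subsection{Pointwise convergence}\label{sec: point}
By \eqref{sym}, the change $(z,u)\to(1/z,1/u)$ interchanges the two ends. It is therefore enough to study $z=re^{i\theta}$ for $r\geqslant r_0$. We expand $G_1(uz)G_2(z)$ by Proposition \ref{prop: asymp}. Terms with a flat factor may be ignored.

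The $\theta$-integral of $G_1^{\alg}(uz)G_2^{\alg}(z)$ has the expansion
\begin{equation}\label{algalg}
2\pi\sum_{[c_1+c_2]=0}u^{-c_1}r^{-\tr(c_1+c_2)}P_{1,c_1}(\log|u|+\log r)P_{2,c_2}(\log r),
\end{equation}
where $c_i\in E_\infty(G_i)$ and $P_{i,c}$ are the polynomials in \eqref{alg} for $G_i$. Under (I) it is $O(r^{-\delta})$ for some $\delta>0$. Under (III) the product itself is $O(r^{-\delta})$.

Each other term belongs to a pair of types with $q=\max\{q_1,q_2\}>0$. It is a sum over the $\kappa_1$-th roots $t_1$ of $(-1)^{m_1}uz$, over the $\kappa_2$-th roots $t_2$ of $(-1)^{m_2}z$, or over both. The choices of roots form a finite covering of the $\theta$-circle. On each component $Y$ of the covering we have an integral as in Lemma \ref{lem: osc}, with $\tau=\omega_1+\omega_2$ and with phase
\[
4\pi\Re(\kappa_1t_1),\qquad4\pi\Re(\kappa_2t_2),\qquad\text{or}\qquad4\pi\Re(\kappa_1t_1+\kappa_2t_2).
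\]
In the last case, if $\kappa_1\neq\kappa_2$, then the smaller term is $r^{q_0}g$. If $\kappa_1=\kappa_2$, then $\xi=t_1/t_2$ is constant on $Y$ and is a $\kappa_2$-th root of $(-1)^{m_1+m_2}u$. The phase is then $4\pi\kappa_2\Re((1+\xi)t_2)$. Here $\xi=-1$ would force $u=(-1)^{n_1+m_2}$, which is the singular point. Thus $C>0$ in all cases.

By Lemma \ref{lem: osc}, these terms are always summable, locally uniformly in $u$. They are convergent if $\tau<3q/2$, and strongly convergent if $\tau<q$.

So, under (I), $I_{\varepsilon,R}(u)$ converges locally uniformly away from the singular point. By \S\ref{sec: distr}, the limit is $G_{A,B}(u)$. This proves (1) and (2).

\subsection{Necessity}\label{sec: nec}
We may suppose that (I) or (II) fails at $\infty$. By \eqref{algalg} and Lemma \ref{lem: osc} (2), the integral over $r_0<|z|<R$, minus any given constant, is
\begin{equation}\label{bdry}
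U_0(R)+\sum_{j\geqslant1}e^{i\Phi_j(R)}U_j(R)+o(1),
\end{equation}
where $U_0$ is a finite combination of the $R^\lambda\log^\ell R$ with $\Re(\lambda)\geqslant0$. Put $\Phi_0=0$. It suffices to verify the two hypotheses of Lemma \ref{lem: noncancel} for almost every $u$.

\emph{The phases are distinct.} For $\kappa_i>0$, put $\Psi_i=4\pi\kappa_i|t_i|$, evaluated at $r=R$. The critical points in Lemma \ref{lem: osc} occur where $t_1$, $t_2$, or $(1+\xi)t_2$ is real, as the case may be. They give the following phases, each once.
\begin{itemize}
\item The two mixed terms give $\pm\Psi_1$ and $\pm\Psi_2$.
\item If $0<\kappa_1<\kappa_2$, then $G_1^{\osc}G_2^{\osc}$ gives $\pm\Psi_1+(\Re(\zeta)+\mathrm S^{<0})\Psi_2$. For each sign, $\zeta$ runs over the $\kappa_2$-th roots of one of the numbers $\pm|u|/u$. The case $0<\kappa_2<\kappa_1$ is symmetric.
\item If $0<\kappa_1=\kappa_2$, then it gives $\pm|1+\xi|\Psi_2$ for each $\xi$, while $\Psi_1=|\xi|\Psi_2$.
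\end{itemize}
For $u$ outside finitely many curves, the numbers $\Re(\zeta)$ attached to each sign are distinct and nonzero, and the numbers $1$, $|\xi|$, $|1+\xi|$ are all distinct and nonzero. Then all the differences $\Phi_j-\Phi_k$ have the required form.

\emph{Some amplitude is persistent.} Suppose first that (I) fails. Then \eqref{algalg} contains terms with $r^\lambda$ for some $\Re(\lambda)\geqslant0$. For this $\lambda$ there are finitely many pairs $(c_1,c_2)$, and $c_1$ determines $c_2$. The functions $u^{-c}\log^j|u|$ are real analytic and linearly independent. So for almost every $u$ the coefficient of $r^\lambda$ is a nonzero polynomial in $\log r$. Then $U_0$ is nonconstant, and hence persistent.

Suppose next that (II) fails for some pair of types, so that $\tau-3q/2\geqslant0$. Take any critical point $\theta_j$ of the corresponding term. If both factors oscillate, then $U_j$ is persistent by \eqref{osc}. Otherwise the algebraic factor is evaluated on a ray of argument $\alpha\equiv\pm\arg u\pmod\pi$. By \eqref{alg}, its leading term at modulus $e^x$ is
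\[
e^{\omega x}x^\ell\sum_cp_c\,e^{-i[c]\alpha}e^{-i\Im(\tr c)x},\qquad p_c\neq0 .
\]
Here $c$ runs over the exponents of least $\re c=-\omega$ for which $P_c$ has the largest degree $\ell$. These $c$ have distinct pairs $([c],\Im(\tr c))$. So the sum vanishes identically in $x$ for only finitely many $\alpha$ modulo $2\pi$, and $U_j$ is persistent for almost every $u$.

By Lemma \ref{lem: noncancel}, \eqref{bdry} does not tend to $0$. This proves (3).

\section{Proof of Theorems \ref{thm: nm} and \ref{thm: HM}: The Hankel--Mellin Transform}

\subsection{Proof of Theorem \ref{thm: nm}}
Take $G_1=J_A$ and $G_2=|z|^{2s}J_B=J_{B+s}$. They have no exponents at $\infty$ and do not oscillate at $0$. For $x\in\Lambda$,
\begin{equation}\label{min}
\min\{\re c:\ c\in x+\BN^2,\ [c]=0\}=\re x+|[x]| .
\end{equation}
Hence the first inequality in \eqref{strip} implies (I). It also implies that $(A,B+s)$ is admissible, since \eqref{min} is $\leqslant0$ for $x\in-\BN^2$. For reduced lists it is equivalent to (I), by \eqref{reduced}.

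The types at $\infty$ are $(\frac1n,\frac1n-1)$ and $(\frac1m,2\Re(s)+\frac1m-1)$. So (II) reads
\[
2\Re(s)+\frac1n+\frac1m-2<\frac3{2n},
\]
which is the second inequality in \eqref{strip}. Now apply Theorem \ref{thm: main}.

Finally, let $n=m$. The convergence at $0$ is locally uniform for all $u\in\BC^\times$. At $\infty$ the integrand is $O(|z|^{2\Re(s)+2/n-2})$, also locally uniformly. If $\Re(s)<1-1/n$, the integral is therefore convergent and continuous at $u=(-1)^n$, and \eqref{nm} extends to this point.

Suppose instead that $\Re(s)\geqslant1-1/n$, $u=(-1)^n$, and $[\sum a_i+\sum b_j]=0$. The component $\xi=-1$ in \S\ref{sec: point} has zero phase. By \eqref{osc}, its $\theta$-integral is $r^\lambda(C+\mathrm S^{<0})$, with $C\neq0$ and $\Re(\lambda)=2\Re(s)+2/n-2\geqslant0$. Every primitive of this with respect to $dr/r$ is persistent. The other components give nonzero phases $\pm|1+\xi|\Psi_2$. By Lemma \ref{lem: noncancel}, the integral is not convergent.

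\subsection{Proof of Theorem \ref{thm: HM}}
Let $A=(a,-a)$ and $B=(b,-b)$ be as in Lemma \ref{lem: special}. These lists are reduced exactly when $(\nu,p)$ and $(\mu,d)$ are. The change $z^2\to z$ turns the integral in \eqref{HM} into
\[
\frac1{8\pi^4}\iint J_A(u^2z)J_B(z)|z|^{\rho}\dx z .
\]
Apply Theorem \ref{thm: nm} with $n=m=2$ and $s=\rho/2$. As $\re a=\Re(\nu)$ and $[a]=p$, and likewise for $b$, the strip \eqref{strip} becomes $\sigma_0<\Re(\rho)<7/4$. The value follows from Lemma \ref{lem: special}, since $(2\pi)^{2-2\rho}/8\pi^4=2/(2\pi)^{2\rho+2}$.

It only remains to prove divergence for \emph{every} $u\neq\pm1$ when $\Re(\rho)\geqslant7/4$. The nonzero phases in \eqref{bdry} are $\pm8\pi|1+u|\sqrt R$ and $\pm8\pi|1-u|\sqrt R$, and their amplitudes are persistent. They are distinct unless $u$ is imaginary, in which case they coincide in pairs. By \eqref{osc}, $V=r^{\rho-1}(1+\mathrm S^{<0})/4|u|$ on both components of the covering. So, by Lemma \ref{lem: osc} (2), two amplitudes with the same phase have the same leading term, and their sum is persistent. In either case Lemma \ref{lem: noncancel} applies.

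\section{Proof of Theorem \ref{thm: DF}: The Double Fourier--Mellin Transform}

Let $A=(a,-a)$ as above. We apply Theorem \ref{thm: main} twice.

\subsection{The inner integral}
By Lemma \ref{lem: special} and the change $z\to-z/u$, the inner integral is
\[
\frac1{2\pi^2|u|^{2\beta}}\iint J_A(-vz/u)J_{(\beta)}(z)\dx z .
\]
By \eqref{min}, the inequality $\Re(2\beta)>\sigma_1$ implies (I) and the admissibility of $(A,(\beta))$. So for every $v\neq0$ the integral is summable, with value
\[
\frac{G_{A,(\beta)}(-v/u)}{2\pi^2|u|^{2\beta}} .
\]
Here $G_{A,(\beta)}$ is the Kummer function over $\BC$ (see \cite[\S3.1]{Neretin}). The two types at $\infty$ are $(\frac12,-\frac12)$ and $(1,\Re(2\beta))$. Thus (II) is $\Re(2\beta)<2$, and (III) holds if $|\Re(\nu)|<\Re(2\beta)<3/2$.

\subsection{The outer integral}
After $v\to-v/w$, the outer integral is
\[
\frac1{2\pi^2|u|^{2\beta}|w|^{2\gamma}}\iint G_{A,(\beta)}(v/uw)J_{(\gamma)}(v)\dx v .
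\]
The second factor has no exponents at $\infty$. So (I) and admissibility follow from $\Re(2\gamma)>\sigma_1$. For $uw\neq1$ the integral is then summable, with value
\[
\frac{G_{A,(\beta,\gamma)}(1/uw)}{2\pi^2|u|^{2\beta}|w|^{2\gamma}} .
\]
This is the right side of \eqref{DF}, by Lemma \ref{lem: special} with $\rho=\beta+\gamma$, $\mu=\beta-\gamma$, and $d=0$. Hence (1) is proven.

At $\infty$, the function $J_{(\gamma)}$ has the type $(1,\Re(2\gamma))$. The function $G_{A,(\beta)}$ has the type $(1,\Re(2\beta)-2)$, and possibly a type $(0,\omega)$ with $\omega\leqslant-\Re(2\beta)$. Consider the two numbers
\[
\Re(2\gamma)+\Re(2\beta)-2,\qquad\Re(2\gamma)-\Re(2\beta).
\]
If both are less than $3/2$, then (II) holds; this is the upper bound in \eqref{gamma}. If both are less than $1$ and $\Re(2\gamma)>|\Re(\nu)|$, then (III) holds; this is the condition on $\gamma$ in \eqref{conj}. Hence (2) is proven.

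\subsection{Optimality}
Under the hypotheses of (3), $A$ is reduced and $\beta\pm a\notin\BZ^2$. So no zero cancels a pole in $\Gamma_{A,(\beta)}$, and
\[
E_0(J_A)=E_0(G_{A,(\beta)})=A+\BN^2,\qquad E_\infty(G_{A,(\beta)})=\beta+\BN^2 .
\]
Therefore (I) and (II) together are equivalent to \eqref{beta} for the inner integral, and to \eqref{gamma} for the outer one. Theorem \ref{thm: main} (3) completes the proof.

\end{document}
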